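\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\bP}{\mathbf P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

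\begin{document}
\title[Convergence of Fourier expansions]{On Carleson's theorem for systems of ordinary differential equations with distributional coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Carleson's theorem to the Fourier expansions generated by $Ju'+qu=\la wu$, where $q$ and $w$ are matrices of measures.
For arbitrary coefficients and any self-adjoint realization, the expansion of every $f\in L^2(w)$ converges at almost every point where $w$ has full rank and the spectral function has bounded increments.
The condition on the spectral function is automatic if $\iu J$ is definite.
For any $J$ and $q$ it holds if $w$ is a uniformly positive function of bounded variation or of Zygmund class.
Scalar equations thus satisfy Carleson's theorem for all coefficients.
The appendix shows that this is false for every $n\geq2$, where $n$ is the size of the system.
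\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the pointwise convergence of the Fourier expansions generated by the equation
\begin{equation}\label{de}
Ju'+qu=\la wu
\end{equation}
on an interval $(a,b)$.
The $n\times n$-matrix $J$ is constant, invertible and skew-hermitian, and the coefficients $q=q^*$ and $w\geq0$ are matrices of distributions of order $0$.
Under further hypotheses, Ghatasheh and Weikard \cite{GW} and then, without unique continuation, Redolfi and Weikard \cite{RW} constructed a transform $\ms F$, a matrix $\ms U$ of solutions, and a spectral measure $\tau$ such that the partial integrals
\begin{equation}\label{partial}
\int_B\ms U(x,\cdot)\,\tau\,\ms Ff
\end{equation}
converge in $L^2(w)$ as the interval $B$ exhausts $\bb R$.
For the equation $\iu u'=\la u$ this is Plancherel's theorem, and Carleson \cite{Ca} proved that the convergence then also takes place almost everywhere.
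Our goal is the corresponding result for \eqref{de}.

We prove a maximal inequality which holds for all coefficients and all self-adjoint realizations, with an absolute constant.
It involves a function $\La$ which measures the increments of the spectral function.
If there is an orthonormal basis of eigenfunctions $u_j$ with eigenvalues $\la_j$, then $\La(x)^2$ is, up to a factor $n$,
$$\sup_{k\in\bb Z}\ \sum_{k\leq\la_j<k+1}|u_j(x)|^2.$$
The inequality implies that the expansion of any $f\in L^2(w)$ converges at almost every point where $w$ has full rank and $\La$ is finite.
The set of these points need not contain an interval, and nothing is required of the coefficients elsewhere.
We then show that $\La$ is finite in two general situations.
In the first, $\iu J$ is definite and $q$ and $w$ are arbitrary.
In the second, $J$ and $q$ are arbitrary and $w$ is a bounded, uniformly positive function in an integral Zygmund class.
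This class contains all functions of bounded variation as well as nowhere differentiable ones.
We make no assertion about points where $\La$ is infinite.

The traditional way to such results is to prove equiconvergence with a trigonometric expansion and to quote Carleson's theorem.
Equiconvergence goes back to Haar \cite{Ha} for Sturm--Liouville equations, and the expansion problem for systems to Birkhoff and Langer \cite{BL}.
For Dirac systems with rough potentials see Djakov and Mityagin \cite{DM} and Savchuk and Sadovnichaya \cite{SS}.
This method rests on asymptotic formulas for the solutions and, in the results known to us, on a regular diagonalization of $J^{-1}w$.
Neither is available here, since the values of $J^{-1}w$ need not commute and their eigenvalues may cross in any manner.
For general self-adjoint operators one has the Menshov--Rademacher theorem \cite{KS} and its version by Chen, Duong, and Yan \cite{CDY}, which need a logarithmic weight on the coefficients of the expansion.
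The generalized Carleson operators of Becker et al.\ \cite{BDJST} have scalar phases.
Denisov \cite{De} studies a different limit, in which $\la$ is fixed and $x$ tends to infinity.

Our proof carries out the time-frequency analysis of Fefferman \cite{Fe}, in the form given to it by Lacey and Thiele \cite{LT}, in the spectral representation of the differential equation.
The division into mass, size, and tree estimates and the averaging over grids are taken from \cite{LT}.
The new observation is that the orthogonality part of their argument needs only finite speed of propagation, and that pointwise bounds are needed only at the point where the expansion is evaluated.

The paper is arranged as follows.
Section \ref{S:pre} contains the basic definitions, including that of $\La$.
In Section \ref{S:loc} we prove finite speed of propagation for measure coefficients and use it to localize functions of the differential relation.
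Section \ref{S:La} gives the two criteria for the finiteness of $\La$.
The main result, Theorem \ref{t:main}, is stated and proved in Section \ref{S:conv}.
The appendix contains, for every $J$ of size $n\geq2$, an expansion which diverges almost everywhere.
There $w$ has rank one, so that the rank condition cannot be dropped even if $\iu J$ is definite.

\section{Preliminaries}\label{S:pre}
We use the framework of \cite{RW} and identify distributions of order $0$ with locally finite measures.
The scalar product of $L^2(w)$ is $\<f,g\>=\int f^*wg$.
A function $u$ of locally bounded variation is called balanced if it is the mean of its one-sided limits $u^\pm$.
Balanced functions obey the usual product rule, see \cite[(2.1)]{RW}.
The relation $T_{\max}$ consists of the pairs $(u,f)\in L^2(w)\times L^2(w)$ for which $u$ has a balanced representative with $Ju'+qu=wf$.
If this representative can be chosen with compact support, the pair belongs to $T_{\min}$.
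Campbell, Nguyen, and Weikard \cite{CNW} proved that $T_{\min}^*=T_{\max}$.
The following is our only standing assumption.

\begin{hyp}\label{hyp}
The constant $n\times n$-matrix $J$ is invertible and $J^*=-J$.
The $n\times n$-matrices $q=q^*$ and $w\geq0$ have distributions of order $0$ on $(a,b)$ as entries.
$T$ is a self-adjoint relation contained in $T_{\max}$.
\end{hyp}

It follows that $T_{\min}\subset T$.
The space $\mc H_0=\overline{\dom T}$ is the orthogonal complement of $\{f:(0,f)\in T\}$, and $T_0=T\cap(\mc H_0\times\mc H_0)$ is a self-adjoint operator in $\mc H_0$.
Let $\Pi$ be its resolution of the identity, extended by zero on $\mc H_0^\perp$.
We write $\phi(T)=\int\phi\,d\Pi$ and $\Pi_k=\Pi([k,k+1))$.

Let $H$ be the Radon--Nikodym derivative of $w$ with respect to $\tr w$.
The set where $w$ has full rank is
$$X=\{x\in(a,b): w(\{x\})=0,\ \det H(x)\neq0\}.$$
Put $\gamma=\|H^{-1/2}JH^{-1/2}\|^{-1}$ on $X$ and $\gamma=0$ elsewhere.
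Since $\gamma\leq1/\|J\|$, the measure
$$\sigma=\gamma\tr w$$
is locally finite.
It has no atoms, and it has the same null sets as the restriction of $\tr w$ to $X$.
Unless we say otherwise, ``almost everywhere'' refers to $\sigma$.
An element of $L^2(w)$ is defined almost everywhere as a $\bb C^n$-valued function, and a convergent sequence in $L^2(w)$ has a subsequence converging almost everywhere.

\begin{lem}\label{L:proj}
$\Pi(\bb R)f=f$ almost everywhere.
\end{lem}

\begin{proof}
If $h\perp\mc H_0$, there is a balanced $u$ with $wu=0$ and $Ju'+qu=wh$.
The set $Z=\{x:u^+(x)=u^-(x)=0\}$ has full $\sigma$-measure.
By the coarea formula for functions of bounded variation, $|u'|(Z)=0$.
Hence $wh$ vanishes on $Z$, and $h=0$ almost everywhere.
\end{proof}

Next we define pointwise values of the partial integrals.
Choose a countable dense subspace $\mc D$ of $L^2(w)$ over $\bb Q+\iu\bb Q$, and representatives of $\Pi_kf$ for $k\in\bb Z$ and $f\in\mc D$.
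After removing a null set from $X$, the maps $f\mapsto(\Pi_kf)(x)$ are linear on $\mc D$.
Define
$$\La(x)=\sup\{|(\Pi_kf)(x)|:k\in\bb Z,\ f\in\mc D,\ \|f\|\leq1\}$$
and $X_0=\{x\in X:\La(x)<\infty\}$.
Up to null sets these objects do not depend on the choices made.
For $x\in X_0$ the maps extend to linear maps $e_{k,x}:L^2(w)\to\bb C^n$ of norm at most $\La(x)$, and $x\mapsto e_{k,x}f$ represents $\Pi_kf$ on $X_0$.
We use the representative $(\phi(T)f)(x)=\sum_ke_{k,x}\Pi_k\phi(T)f$ whenever the right-hand side of the estimate
\begin{equation}\label{point}
|(\phi(T)f)(x)|\leq\La(x)\Big(\sum_{k\in\bb Z}\ \sup_{[k,k+1)}|\phi|^2\Big)^{1/2}\|f\|
\end{equation}
is finite.
The estimate itself follows from the Cauchy--Schwarz inequality.

For $x\in X_0$ the function $B\mapsto(\Pi(B)f)(x)$ is a locally finite vector measure.
Under the hypotheses of \cite[Theorem 5.1]{RW} it agrees with \eqref{partial} almost everywhere for each interval with rational endpoints.
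Hence it does so, outside one null set, for all bounded intervals.

\section{Localizing functions of \texorpdfstring{$T$}{T}}\label{S:loc}
Fix a compact interval $G=[c,d]\subset(a,b)$.
Put
$$s(x)=\min\{\sigma([c,x]),\sigma([x,d])\}\quad\text{for $x\in G$},$$
and $s=0$ outside $G$.
Thus $s$ has the same value near $a$ and near $b$, so that coupled boundary conditions will cause no difficulty.
It is bounded and continuous, and $s'=\epsilon\sigma$ with a function $\epsilon$ taking the values $0$ and $\pm1$.
With $|I|$ denoting the Lebesgue measure of a Borel set $I\subset\bb R$, we have
\begin{equation}\label{push}
\sigma(G\cap s^{-1}(I))\leq2|I|.
\end{equation}
Let $\chi_I$ be the orthogonal projection in $L^2(w)$ which multiplies by the indicator function of $s^{-1}(I)$.

\subsection{Finite speed of propagation}
\begin{lem}\label{L:speed}
If $\dist(I,I')>|t|$, then $\chi_Ie^{\iu tT}\chi_{I'}=0$.
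\end{lem}

\begin{proof}
Define $K=\epsilon\gamma H^{-1}J$ on $X$ and $K=0$ elsewhere.
By the choice of $\gamma$ we have $|H^{1/2}Kv|\leq|H^{1/2}v|$ for all $v\in\bb C^n$.
Let $\eta\in C^1(\bb R)$ be real-valued and $(u,f)\in T$.
The product rule gives
$$J(\eta(s)u)'+q\eta(s)u=w\big(\eta(s)f+\eta'(s)Ku\big).$$
Since $\eta(s)-\eta(0)$ has compact support and $T_{\min}\subset T$, it follows that
\begin{equation}\label{comm}
(\eta(s)u,\ \eta(s)f+\eta'(s)Ku)\in T.
\end{equation}
In particular, the bounded self-adjoint operator $\eta(s)$ preserves $\mc H_0$ and hence commutes with $\Pi(\bb R)$.

Now let $u=e^{\iu tT}u_0$ with $u_0\in\dom T_0$.
By \eqref{comm} and the symmetry of $T$,
$$\frac{d}{dt}\<u,\eta(s)u\>=-\iu\<T_0u,\eta(s)u\>+\iu\<u,\eta(s)T_0u\>=-\iu\<u,\eta'(s)Ku\>.$$
Following Gaffney and Davies, see \cite{Da}, take $\eta=e^{2\kappa\rho}$ with $\kappa>0$ and $|\rho'|\leq1$.
The last expression is then at most $2\kappa\<u,\eta(s)u\>$ in modulus, so that
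$$\|e^{\kappa\rho(s)}e^{\iu tT}u_0\|\leq e^{\kappa|t|}\|e^{\kappa\rho(s)}u_0\|.$$
This extends to $u_0\in\mc H_0$ by density and then to $L^2(w)$, since $\Pi(\bb R)$ commutes with $e^{\kappa\rho(s)}$.
Choose $\rho$ with $\rho=0$ on $I'$ and $\inf_I\rho>|t|$, and let $\kappa$ tend to infinity.
\end{proof}

\subsection{Smooth functions of \texorpdfstring{$T$}{T}}
For an interval $I$ with center $c(I)$ and for $h\in L^2(w)$ define
$$\theta_I(y)=\Big(1+\frac{|y-c(I)|}{|I|}\Big)^{-10}\quad\text{and}\quad Mh(y)=\sup_{I\ni y}\frac{\|\chi_Ih\|}{|I|^{1/2}},$$
where the supremum is over intervals.
The function $(Mh)^2$ is the Hardy--Littlewood maximal function of a measure of total mass $\|h\|^2$.
Integrating the weak type inequality for it shows that
\begin{equation}\label{kolm}
\int_IMh(y)\,dy\leq C|I|^{1/2}\|h\|.
\end{equation}
The next lemma uses Lemma \ref{L:speed} in the manner of Cheeger, Gromov, and Taylor \cite{CGT}.

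\begin{lem}\label{L:loc}
Let $\phi$ be smooth and supported in $[-1,1]$, let $\xi\in\bb R$ and $\delta\geq1$, and put $D=(T-\xi)/\delta$.
The following statements hold with a constant depending only on a bound for the first $30$ derivatives of $\phi$.
\begin{enumerate}
\item $\|\chi_I\phi(D)\chi_{I'}\|\leq C(1+\delta\dist(I,I'))^{-20}$.
\item If $I$ is an interval of length $1/\delta$ and $h=\chi_Ih$, then, for almost every $x\in X_0$,
$$|(\phi(D)h)(x)|\leq C\La(x)|I|^{-1/2}\theta_I(s(x))^2\|h\|.$$
\item For any $h$ and almost every $x\in X_0$ we have $|(\phi(D)h)(x)|\leq C\La(x)Mh(y)$ whenever $|y-s(x)|\leq1/\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\phi(D)=(2\pi)^{-1}\int\hat\phi(t)e^{-\iu t\xi/\delta}e^{\iu tT/\delta}\,dt$.
In (1) only $|t|\geq\delta\dist(I,I')$ contributes, and this proves the claim.

A smooth dyadic partition of unity applied to $\hat\phi$ gives $\phi=\sum_{j\geq0}\phi_j$, where $\hat\phi_j$ is supported in $|t|\leq2^{j-2}$ and $|\phi_j(\la)|\leq C2^{-20j}(1+|\la|)^{-2}$.
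Since $\delta\geq1$, inequality \eqref{point} yields
$$|(\phi_j(D)g)(x)|\leq C2^{-20j}\La(x)\delta^{1/2}\|g\|.$$
Partition $\bb R$ into intervals $\Delta$ of length $2^{j-2}/\delta$.
Lemma \ref{L:speed} shows that $\chi_\Delta\phi_j(D)h=\chi_\Delta\phi_j(D)\chi_{5\Delta}h$, where $5\Delta$ is the concentric interval of five times the length.
Hence, almost everywhere on $X_0$,
$$|(\phi(D)h)(x)|\leq C\La(x)\delta^{1/2}\sum_{j\geq0}2^{-20j}\|\chi_{[s(x)-2^j/\delta,\,s(x)+2^j/\delta]}h\|.$$
Both (2) and (3) follow from this.
\end{proof}

\section{Properties of \texorpdfstring{$\La$}{Lambda}}\label{S:La}
If $u\in\ran\Pi_k$, then a balanced representative of $u$ satisfies
\begin{equation}\label{cluster}
Ju'+qu=w(ku+h)\quad\text{with}\quad\|h\|\leq\|u\|.
\end{equation}
To bound $\La$ it suffices to prove $|u(x)|\leq C\|u\|$ almost everywhere, uniformly in $k$.

\subsection{The case when \texorpdfstring{$\iu J$}{iJ} is definite}
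\begin{lem}\label{L:def}
If $\iu J$ is definite, then $\La$ is essentially bounded.
\end{lem}

\begin{proof}
We may assume $\sigma\neq0$.
By \eqref{cluster} and the product rule, $(u^*Ju)'=u^*wh-h^*wu$.
The values of $u^*Ju$ at two points of continuity of $u$ thus differ by at most $2\|u\|^2$.
Since $\gamma|u^*Ju|\leq u^*Hu$, we also have $\int|u^*Ju|\,d\sigma\leq\|u\|^2$.
Therefore $|u^*Ju|\leq(2+1/\sigma((a,b)))\|u\|^2$ almost everywhere.
Finally, $|u|^2\leq\|J^{-1}\|\,|u^*Ju|$ because $\iu J$ is definite.
\end{proof}

\subsection{The case of a weight of Zygmund class}
For indefinite $\iu J$ some regularity is needed to bound $\La$ locally.
Indeed, Castro and Zuazua \cite{CZ} found strings with H\"older continuous density whose eigenfunctions concentrate at a point.

\begin{hyp}\label{hyp:z}
On the open interval $I\subset(a,b)$ the weight $w$ is a measurable function, $w$ and $w^{-1}$ are bounded, and for small $t>0$
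\begin{equation}\label{zyg}
\int_{\{x:\,x\pm t\in I\}}|w(x+t)+w(x-t)-2w(x)|\,dx\leq Ct.
\end{equation}
\end{hyp}

Condition \eqref{zyg} holds if $w$ has bounded variation.
On a bounded interval it also holds if $w$ is in the Zygmund class, i.e., if the integrand is $O(t)$ uniformly in $x$.
The corrected energy in the next proof is modeled on that of Tarama \cite{Ta} for scalar wave equations, which was extended to systems with constant multiplicities by Colombini et al.\ \cite{CDFM}.
We need no assumption on multiplicities, because only positive and negative speeds have to be kept apart.

\begin{lem}\label{L:zyg}
If Hypothesis \ref{hyp:z} holds, then $\La$ is finite at Lebesgue-almost every point of $I$.
\end{lem}

\begin{proof}
On $I$ the measure $\sigma$ is comparable to Lebesgue measure.
The matrices $J\pm\frac12q(\{x\})$ are invertible except at finitely many points of any compact set.
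It suffices to bound $\La$ on a compact interval $I_1$ which lies inside an open interval $I_2$, where the closure of $I_2$ is a compact subset of $I$ free of such points.

Let $V$ be the fundamental matrix of $Ju'+qu=0$ on $I_2$ which equals the identity at some point carrying no mass of $q$.
It has bounded variation.
By \cite[Lemmas 3.2 and 3.3]{GW}, the following hold outside a countable set: $V^*JV=J$, and each solution of $Ju'+qu=wf$ equals $Vy$, where $y$ is absolutely continuous and $Jy'=V^*wf$.
Thus \eqref{cluster} becomes
\begin{equation}\label{gauged}
Jy'=kWy+V^*wh,\qquad W=V^*wV.
\end{equation}
Since $V^{-1}$ is bounded and $\int|V(x+t)-V(x)|\,dx\leq Ct$, the function $W$ satisfies Hypothesis \ref{hyp:z} on $I_2$.

We claim that every solution of $Jy'=\la Wy$ with real $\la$ satisfies
\begin{equation}\label{bdd}
|y(x)|\leq C|y(x')|\quad\text{for $x,x'\in I_1$},
\end{equation}
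with $C$ independent of $\la$.
Given this, variation of constants in \eqref{gauged} gives $|y(x)|\leq C(|y(x')|+\|h\|)$.
Averaging over $x'$ then yields $|y(x)|\leq C\|u\|$, as required.

By Gronwall's inequality we need to prove \eqref{bdd} only for large $|\la|$.
Let $W_\ep$ be the convolution of $W$ with an even, non-negative mollifier of width $\ep$.
It takes values in a fixed compact set of positive definite matrices, and $|W_\ep'|\leq C/\ep$.
Both $W_\ep-W$ and $W_\ep''$ are weighted averages of second differences of $W$.
Hence \eqref{zyg} gives the first two of the estimates
\begin{equation}\label{moll}
\int_{I_1}|W-W_\ep|\leq C\ep,\qquad\int_{I_1}|W_\ep''|\leq\frac C\ep,\qquad\int_{I_1}|W_\ep'|^2\leq\frac C\ep,
\end{equation}
and an integration by parts gives the third.

The matrix $B=(\iu J)^{-1}W_\ep$ is invertible, and it is self-adjoint with respect to each of the hermitian forms $W_\ep$ and $\iu J$.
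So $\Sigma=\sgn B$ and $A=\Sigma B$ are smooth functions of $W_\ep$, the matrix $A$ has positive eigenvalues, and $\iu J\Sigma=W_\ep A^{-1}$ is uniformly positive definite.
Since $\Sigma^2$ is the identity, $\Sigma'$ anticommutes with $\Sigma$.
Define
$$R=-\iu\int_0^\infty e^{-tA}\,\Sigma\Sigma'\,e^{-tA}\,dt.$$
Then $\iu JR$ is hermitian, $R$ anticommutes with $\Sigma$, and $AR+RA=-\iu\Sigma\Sigma'$.
Consequently
$$RB-BR=-\Sigma(RA+AR)=\iu\Sigma'.$$
Moreover, $|R|\leq C|W_\ep'|$ and $|R'|\leq C(|W_\ep''|+|W_\ep'|^2)$.

Take $\ep=\kappa/|\la|$, with a constant $\kappa$ so large that
$$e=y^*\iu J(\Sigma+R/\la)y$$
is comparable to $|y|^2$.
The equation reads $y'=\iu\la By+\la J^{-1}(W-W_\ep)y$.
In $e'$ the terms $\Sigma'$ and $\iu(RB-BR)$ cancel, which leaves
$$|e'|\leq C\big(|\la|\,|W-W_\ep|+|\la|^{-1}(|W_\ep''|+|W_\ep'|^2)\big)e.$$
By \eqref{moll} the integral of the coefficient is bounded uniformly in $\la$.
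This proves \eqref{bdd}.
\end{proof}

\section{Convergence of the Fourier expansion}\label{S:conv}
For $x\in X_0$ let
$$(\mc Sf)(x)=\sup_B|(\Pi(B)f)(x)|,$$
where $B$ ranges over the bounded intervals.

\begin{thm}\label{t:main}
Assume Hypothesis \ref{hyp} and let $f\in L^2(w)$.
\begin{enumerate}
\item There is an absolute constant $C$ such that, for every compact interval $G\subset(a,b)$ and every $\alpha>0$,
$$\sigma\big(\{x\in G\cap X_0:(\mc Sf)(x)>\alpha\La(x)\}\big)\leq C(1+\sigma(G))\frac{\|f\|^2}{\alpha^2}.$$
\item For $\tr w$-almost every $x\in X_0$ we have $(\Pi(B)f)(x)\to f(x)$ as the endpoints of $B$ tend, independently, to $-\infty$ and $\infty$.
\end{enumerate}
The same statements hold if only one fixed component of the vectors is considered, both in the definition of $\La$ and in the conclusions.
\end{thm}

\begin{cor}\label{C:sys}
Assume Hypothesis \ref{hyp} and let $f\in L^2(w)$.
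\begin{enumerate}
\item If $\iu J$ is definite, the expansion of $f$ converges to $f$ at $\tr w$-almost every point of $X$.
\item If $n=1$, it converges to $\Pi(\bb R)f$ at $w$-almost every point of $(a,b)$.
\item If Hypothesis \ref{hyp:z} holds, it converges to $f$ at Lebesgue-almost every point of $I$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem \ref{t:main} with Lemmas \ref{L:def} and \ref{L:zyg}.
For $n=1$ the complement of $X$ consists, up to a $w$-null set, of atoms of $w$.
At an atom, convergence in $L^2(w)$ implies pointwise convergence.
\end{proof}

\begin{cor}\label{C:string}
Let $\rho$ be integrable and positive on $(0,1)$.
Let $u_j$ be the normalized Dirichlet eigenfunctions of $-u''=k^2\rho u$, with frequencies $k_j>0$.
The expansion of any $f\in L^2(\rho)$ converges to $f$ at Lebesgue-almost every $x$ for which
$$\sup_{k\in\bb Z}\ \sum_{k\leq k_j<k+1}|u_j(x)|^2<\infty.$$
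This includes almost every point of any interval on which $\rho$ satisfies Hypothesis \ref{hyp:z}.
\end{cor}

\begin{proof}
Take $J=\big(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\big)$, $q=0$, $w=\diag(\rho,1)$, and Dirichlet conditions for the first component.
The normalized eigenfunctions are $(0,1)^\top$ and $2^{-1/2}(u_j,\pm u_j'/k_j)^\top$, with eigenvalues $0$ and $\pm k_j$.
The first component of $\Pi([-k_m,k_m])(f,0)^\top$ is the $m$-th partial sum of the expansion of $f$.
Apply Theorem \ref{t:main} to this component, and use Lemma \ref{L:zyg} for the last claim.
\end{proof}

An example is the nowhere differentiable density $\rho(x)=2+\sum_{j\geq1}2^{-j}\cos(2^jx)$.

We now prove Theorem \ref{t:main}.
The proof for a single component is word for word the same.
All constants below are absolute.
We fix $G$ and define $s$ as in Section \ref{S:loc}.
We also fix $f$ with $\|f\|=1$, a measurable set $E\subset G\cap X_0$ of positive measure on which $\La>0$, and a measurable function $N:E\to\bb R$ with finitely many values.

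\subsection{Tiles and wave packets}
Let $r\in[1,2)$ and $\eta\in\bb R$.
The frequency grid consists of the intervals $\eta+2^jr[m,m+1)$ and the spatial grid of the intervals $2^jr^{-1}[m,m+1)$, where $j,m\in\bb Z$.
A \emph{tile} is a rectangle $P=I_P\times\om_P$ of area $1$ formed from a spatial and a frequency interval.
We write $P\leq Q$ if $I_P\subset I_Q$ and $\om_Q\subset\om_P$.
Two tiles which intersect are comparable.
The lower and upper halves of $\om$ are denoted by $\om^-$ and $\om^+$, and $\theta_P$ stands for $\theta_{I_P}$.

Fix a smooth function $\psi\neq0$ with $0\leq\psi\leq1$ and support in $[-\frac1{20},\frac1{20}]$.
Put $\psi_\om(t)=\psi((t-c(\om^-))/|\om|)$.
For a tile $P$ with $|\om_P|\geq1$ define
$$c_P=\|\chi_{I_P}\psi_{\om_P}(T)f\|,\qquad a_P=c_P^{-1}\chi_{I_P}\psi_{\om_P}(T)f,\qquad\varphi_P=\psi_{\om_P}(T)a_P,$$
where tiles with $c_P=0$ are discarded.
For each $\om$ only finitely many tiles remain, since $s$ is bounded, and the corresponding $a_P$ are orthonormal.
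Hence
\begin{equation}\label{packets}
\<\varphi_P,f\>=c_P,\qquad\sum_{\om_P=\om}c_P\varphi_P=\psi_\om(T)^2f,\qquad\Big\|\sum_{\om_P=\om}b_P\varphi_P\Big\|^2\leq\sum_{\om_P=\om}|b_P|^2.
\end{equation}
Also, $\varphi_P\perp\varphi_{P'}$ if $\om_P^-\cap\om_{P'}^-=\emptyset$.

From now on $\bP$ is a finite set of such tiles.
We want to estimate the integral over $E$ of the modulus of
$$\mc C_\bP(x)=\La(x)^{-1}\sum_{P\in\bP}c_P\varphi_P(x)\one_{\om_P^+}(N(x)).$$

A subset $\bt$ of $\bP$ is a \emph{tree} with top $(I_\bt,\xi_\bt)$ if $I_\bt$ is in the spatial grid and all $P\in\bt$ satisfy $I_P\subset I_\bt$ and $\xi_\bt\in\om_P$.
Tiles of the same length in a tree have the same frequency interval and disjoint spatial intervals.
The tree is \emph{lacunary} if $\xi_\bt\in\om_P^+$ for all $P\in\bt$.
The \emph{size} of $\bP$ is the least $\beta\geq0$ such that
$$\sum_{P\in\bt}c_P^2\leq\beta^2|I_\bt|\quad\text{for all lacunary trees $\bt\subset\bP$.}$$
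A single tile is a lacunary tree for a suitable top, so $c_P\leq\beta|I_P|^{1/2}$.

Finally, define measures $\nu_\om$ on $\bb R$ by
$$\nu_\om(I)=\sigma(\{x\in E:s(x)\in I,\ N(x)\in\om\}).$$
The \emph{mass} of $\bP$ is the supremum of $|I_Q|^{-1}\int\theta_Q\,d\nu_{\om_Q}$ over all tiles $Q$, of any length, for which $Q\geq P$ for some $P\in\bP$.
By \eqref{push} the mass is at most an absolute constant.

\subsection{Selecting trees}
\begin{lem}\label{L:mass}
Given $\mu>0$, one can remove from $\bP$ trees with $\sum|I_\bt|\leq C\sigma(E)/\mu$ so that the remaining set has mass at most $\mu$.
\end{lem}

\begin{proof}
For each $P\in\bP$ of mass greater than $\mu$ choose $Q\geq P$ with $\int\theta_Q\,d\nu_{\om_Q}>\mu|I_Q|$.
The maximal tiles among those chosen provide tops for trees containing all such $P$.
By the decay of $\theta_Q$, each maximal $Q$ satisfies
\begin{equation}\label{dense}
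\nu_{\om_Q}(2^kI_Q)\geq c\,4^k\mu|I_Q|
\end{equation}
for some integer $k\geq0$, where $c>0$ is absolute.

Fix $k$ and consider the maximal tiles satisfying \eqref{dense}.
Select one, $Q$, with longest $I_Q$, and discard all $Q'$ for which $2^kI_{Q'}\times\om_{Q'}$ meets $2^kI_Q\times\om_Q$.
Repeat this until no tile is left.
The tiles discarded with $Q$ are pairwise incomparable and their frequency intervals contain $\om_Q$.
Their spatial intervals are therefore disjoint, and they lie in $3\cdot2^kI_Q$.
So their total length is at most $C2^{-k}\mu^{-1}\nu_{\om_Q}(2^kI_Q)$.
The enlarged rectangles of the selected tiles are disjoint, whence the numbers $\nu_{\om_Q}(2^kI_Q)$ add up to at most $\sigma(E)$.
Now sum over $k$.
\end{proof}

The next lemma uses no pointwise information about the wave packets.

\begin{lem}\label{L:size}
If $\bP$ has size at most $\beta$, one can remove from it trees with $\sum|I_\bt|\leq C/\beta^2$ so that the remaining set has size at most $\beta/2$.
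\end{lem}

\begin{proof}
Among the lacunary trees with $\sum_{P\in\bt}c_P^2>\beta^2|I_\bt|/4$ select one for which $\xi_\bt$ is minimal.
This is possible because $\bP$ is finite and the frequency intervals contain their left endpoints.
Remove all tiles $P$ with $I_P\subset I_\bt$ and $\xi_\bt\in\om_P$, and repeat until no such lacunary tree is left.
Let $\bP'$ be the union of the selected lacunary trees, and put
$$Z=\sum_{P\in\bP'}c_P^2\quad\text{and}\quad F=\sum_{P\in\bP'}c_P\varphi_P.$$
Then $\beta^2\sum|I_\bt|\leq4Z$ and $Z=\<F,f\>\leq\|F\|$.
It therefore suffices to prove $\|F\|^2\leq CZ$.

For $P\in\bP'$ let $\bP'(P)$ be the set of all $P'\in\bP'$ with $\om_P^-\subsetneq\om_{P'}^-$.
By \eqref{packets},
\begin{equation}\label{gram}
\|F\|^2\leq Z+2\sum_{P\in\bP'}c_P\sum_{P'\in\bP'(P)}c_{P'}|\<\varphi_{P'},\varphi_P\>|.
\end{equation}
Suppose that $P$ lies in the selected tree $\bt$ and that $P'\in\bP'(P)$ lies in the selected tree $\bt'$.
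Then $\xi_\bt\in\om_P\subset\om_{P'}^-$, so $\xi_\bt<\xi_{\bt'}$ and $\bt$ was selected first.
Since $P'$ was not removed at that time and $|I_{P'}|<|I_\bt|$, we have $I_{P'}\cap I_\bt=\emptyset$.
The same argument applies to two elements of $\bP'(P)$ of different lengths.
Hence the intervals $I_{P'}$, for $P'\in\bP'(P)$, are disjoint from $I_\bt$ and from each other.

Let $D=(T-c(\om_P^-))/|\om_P|$.
For each $m\geq1$ at most one interval $\om'$ of length $2^m|\om_P|$ occurs as the frequency interval of a tile in $\bP'(P)$.
We have $\psi_{\om'}(T)=\psi(t_m+2^{-m}D)$ for some number $t_m$, so that
$$\psi_{\om'}(T)\varphi_P=\psi(t_m)\varphi_P+2^{-m}\phi_m(D)a_P,$$
where
$$\phi_m(t)=2^m\big(\psi(t_m+2^{-m}t)-\psi(t_m)\big)\psi(t).$$
Each derivative of $\phi_m$ is bounded uniformly in $m$ and $t_m$.
Since $\<\varphi_{P'},\varphi_P\>=\<a_{P'},\psi_{\om_{P'}}(T)\varphi_P\>$, we obtain, for $\om_{P'}=\om'$,
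$$c_{P'}|\<\varphi_{P'},\varphi_P\>|\leq\beta|I_{P'}|^{1/2}\big(\|\chi_{I_{P'}}\varphi_P\|+2^{-m}\|\chi_{I_{P'}}\phi_m(D)a_P\|\big).$$
Each $I_{P'}$ lies in a grid interval $\Delta$ of length $|I_P|$ which is disjoint from $I_\bt$.
Sum over those $P'$ for which $I_{P'}\subset\Delta$.
Their disjointness, the Cauchy--Schwarz inequality, and Lemma \ref{L:loc}(1) bound the sum by
$$\beta|\Delta|^{1/2}\Big(\|\chi_\Delta\varphi_P\|+\sum_{m\geq1}2^{-m}\|\chi_\Delta\phi_m(D)a_P\|\Big)\leq C\beta|I_P|^{1/2}\Big(1+\frac{\dist(\Delta,I_P)}{|I_P|}\Big)^{-20}.$$
Summing over $\Delta$, we see that $P$ contributes at most
$$C\beta^2|I_P|\Big(1+\frac{\dist(I_P,\bb R\setminus I_\bt)}{|I_P|}\Big)^{-19}$$
to \eqref{gram}.
The tiles of $\bt$ with $|I_P|=\ell$ thus contribute at most $C\beta^2\ell$, and all of $\bt$ contributes at most $C\beta^2|I_\bt|$.
Hence $\|F\|^2\leq Z+C\beta^2\sum|I_\bt|\leq CZ$.
\end{proof}

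\subsection{A single tree}
\begin{lem}\label{L:tree}
If the tree $\bt$ has size at most $\beta$ and mass at most $\mu$, then
$$\int_E|\mc C_\bt|\,d\sigma\leq C\beta\mu|I_\bt|.$$
\end{lem}

\begin{proof}
Assume $\bt\neq\emptyset$.
By Lemma \ref{L:loc}(2), almost everywhere on $E$,
\begin{equation}\label{decay}
|c_P\varphi_P(x)|\leq C\beta\La(x)\theta_P(s(x))^2.
\end{equation}
Consider the maximal spatial grid intervals $\Delta$ such that $3\Delta$ contains no $I_P$ with $P\in\bt$ and $|I_P|\leq|\Delta|$.
They partition $\bb R$.
On $E_\Delta=E\cap s^{-1}(\Delta)$ we treat the tiles with $|I_P|\leq|\Delta|$ and those with $|I_P|\geq2|\Delta|$ separately.

\emph{Short tiles.}
If $|I_P|\leq|\Delta|$, then $I_P$ is disjoint from $3\Delta$.
Hence $\dist(I_P,\Delta)\geq d_\Delta=\max\{|\Delta|,\dist(\Delta,I_\bt)\}$.
By \eqref{decay}, such a tile contributes to the integral over $E_\Delta$ at most
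$$C\beta\sup_\Delta\theta_P\int\theta_P\,d\nu_{\om_P}\leq C\beta\mu|I_P|\big(|I_P|/\dist(I_P,\Delta)\big)^{10}.$$
The tiles of length $\ell$ contribute at most $C\beta\mu\ell(\ell/d_\Delta)^9$.
Summing over the lengths $\ell\leq\min\{|\Delta|,|I_\bt|\}$ gives at most
$$C\beta\mu|\Delta|\min\{1,|I_\bt|/d_\Delta\}^9\leq C\beta\mu\int_\Delta\Big(1+\frac{\dist(y,I_\bt)}{|I_\bt|}\Big)^{-9}dy.$$
The sum over all $\Delta$ is at most $C\beta\mu|I_\bt|$.

\emph{Long tiles.}
Suppose that $\bt$ contains tiles with $|I_P|\geq2|\Delta|$, and let $\hat\Delta$ be the parent of $\Delta$.
By maximality there is a $P_0\in\bt$ with $|I_{P_0}|\leq|\hat\Delta|$ and $I_{P_0}\subset3\hat\Delta$.
As $|\hat\Delta|\leq|I_\bt|$, this implies $\Delta\subset3I_\bt$.
Let $Q$ be the tile with $|I_Q|=|\hat\Delta|$, $I_{P_0}\subset I_Q$, and $\xi_\bt\in\om_Q$.
Then $Q\geq P_0$, the function $\theta_Q$ is bounded below on $\Delta$, and $\om_P\subset\om_Q$ for every long tile $P$.
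The sum over the long tiles therefore vanishes on $E_\Delta$ outside a set of measure
\begin{equation}\label{supp}
\nu_{\om_Q}(\Delta)\leq C\mu|\Delta|.
\end{equation}

Split $\bt$ into $\bt^-$ and $\bt^+$ according to whether $\xi_\bt\in\om_P^-$ or $\xi_\bt\in\om_P^+$.
In $\bt^-$ the intervals $\om_P^+$ of different lengths are disjoint.
So only one length contributes at any point, and by \eqref{decay} the long tiles of $\bt^-$ contribute at most $C\beta$ to $|\mc C_\bt(x)|$.

In $\bt^+$ the intervals $\om_P^-$ of different lengths are disjoint.
By \eqref{packets} the function $F=\sum_{P\in\bt^+}c_P\varphi_P$ thus satisfies $\|F\|\leq\beta|I_\bt|^{1/2}$.
For a spatial grid length $\ell$ let $F_\ell$ be the part of this sum with $|I_P|\geq\ell$.
If $\ell>1$, then $F_\ell=0$.
Otherwise let $\om$ be the frequency interval of length $1/\ell$ containing $\xi_\bt$.
For $|I_P|\geq\ell$ the support of $\psi_{\om_P}$ lies in $\om$.
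For $|I_P|<\ell$ we have $\om\subset\om_P^+$, and the support has distance at least $|\om_P|/5\geq2|\om|/5$ from $\om$.
Hence
$$F_\ell=\phi\big((T-c(\om))/|\om|\big)F$$
for a fixed smooth $\phi$ which equals $1$ on $[-\frac12,\frac12]$ and is supported in $[-\frac9{10},\frac9{10}]$.
Lemma \ref{L:loc}(3) gives $|F_\ell(x)|\leq C\La(x)\inf_\Delta MF$ for almost every $x\in E_\Delta$ and all $\ell\geq2|\Delta|$.
The intervals $\om_P^+$, $P\in\bt^+$, are nested.
So, at a given $x$, the sum over the long tiles of $\bt^+$ with $N(x)\in\om_P^+$ is a difference of two such $F_\ell(x)$.

By \eqref{supp} and \eqref{kolm}, the total contribution of the long tiles is now at most
$$C\mu\sum_{\Delta\subset3I_\bt}|\Delta|\big(\beta+\inf_\Delta MF\big)\leq C\mu\Big(\beta|I_\bt|+\int_{3I_\bt}MF\Big)\leq C\beta\mu|I_\bt|.\qedhere$$
\end{proof}

\subsection{Completing the proof}
If $j\in\bb Z$ is sufficiently negative, then $\bP$ has size at most $2^{-j}$ and mass at most $4^{-j}\sigma(E)$.
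By Lemmas \ref{L:mass} and \ref{L:size} we obtain the same bounds with $j+1$ in place of $j$ after removing disjoint trees with $\sum|I_\bt|\leq C4^j$.
Repeating this exhausts $\bP$, because every $c_P$ is positive.
Lemma \ref{L:tree} gives
\begin{equation}\label{model}
\int_E|\mc C_\bP|\,d\sigma\leq C\sum_{j\in\bb Z}2^{-j}\min\{1,4^{-j}\sigma(E)\}\,4^j\leq C\sigma(E)^{1/2}.
\end{equation}

Let $k\in\bb N$, and take for $\bP$ all tiles with $r\leq|\om_P|<2^kr$ for which $\om_P^+$ contains a value of $N$.
By \eqref{packets}, $\La(x)\mc C_\bP(x)$ is the value at $x$ of $m_{N(x)}(T)f$, where
$$m_\xi(t)=\sum_{r\leq|\om|<2^kr}\psi_\om(t)^2\one_{\om^+}(\xi).$$
Average over $\eta\in[0,2^kr)$.
The terms with $|\om|=\delta$ then turn into $\Theta((\xi-t)/\delta)$, where
$$\Theta(z)=\int_{1/2}^1\psi(v-z-\tfrac14)^2\,dv$$
is non-negative and supported in $[\frac15,\frac45]$.
Integrating over $r\in[1,2)$ against $dr/r$ turns $m_\xi$ into
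$$\tilde m_\xi(t)=\int_1^{2^k}\Theta\Big(\frac{\xi-t}\delta\Big)\frac{d\delta}\delta.$$
This function lies between $0$ and $c_0=\int_0^\infty\Theta(z)\,dz/z>0$.
It vanishes for $t\geq\xi$ and equals $c_0$ for $1\leq\xi-t\leq2^k/5$.
By \eqref{model} and Fubini's theorem,
$$\int_E|(\tilde m_{N(x)}(T)f)(x)|\,\frac{d\sigma(x)}{\La(x)}\leq C\sigma(E)^{1/2}.$$

Assume for the moment that $f=\Pi([-R,R])f$, and choose $k$ with $2^k/5\geq R+\max|N|$.
For any value $\xi$ of $N$, the restriction of $\one_{(-\infty,\xi)}-\tilde m_\xi/c_0$ to $[-R,R]$ is bounded by $1$ and vanishes outside $[\xi-1,\xi]$.
By \eqref{point} it contributes at most $\sqrt2\La(x)$ at the point $x$.
Therefore
$$\int_E|(\Pi((-\infty,N(x)))f)(x)|\,\frac{d\sigma(x)}{\La(x)}\leq C\big(\sigma(E)^{1/2}+\sigma(E)\big).$$
Given a finite set of rational numbers, let $N(x)$ be an element of it for which the integrand is largest.
Then let this set increase to $\bb Q$.
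Since $B\mapsto(\Pi(B)f)(x)$ is a measure, monotone convergence and homogeneity give
\begin{equation}\label{final}
\int_E\frac{\mc Sf}{\La}\,d\sigma\leq C(1+\sigma(G))^{1/2}\sigma(E)^{1/2}\|f\|.
\end{equation}
For general $f$, apply this to $\Pi([-R,R])f$ and let $R$ tend to infinity.
Statement (1) follows by taking for $E$ the set occurring there.

If the intervals $B$ and $B'$ both contain $[-R,R]$, then
$$|(\Pi(B)f)(x)-(\Pi(B')f)(x)|\leq2(\mc Sf_R)(x),\qquad f_R=\Pi(\bb R\setminus[-R,R])f.$$
As $\|f_R\|\to0$, statement (1) shows that $(\Pi(B)f)(x)$ has a limit for almost every $x\in G\cap X_0$.
This limit agrees with the limit $\Pi(\bb R)f$ in $L^2(w)$, and hence with $f$ by Lemma \ref{L:proj}.
Since $G$ is arbitrary, statement (2) follows, and Theorem \ref{t:main} is proved.\qed

\appendix
\section{A divergent expansion}
Together with Corollary \ref{C:sys}(2), the next theorem shows that Carleson's theorem holds for all coefficients $q$ and $w$ if and only if $n=1$.
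The mechanism is Menshov's example based on the Hilbert matrix, see \cite{KS}.

\begin{thm}\label{t:div}
Let $n\geq2$ and let $J$ be any invertible skew-hermitian matrix.
On $(0,2\pi)$ there are a continuous $q$, a constant $w$ of rank one, a self-adjoint $T\subset T_{\max}$, and an $f\in L^2(w)$ such that
$$\sup_{m\in\bb N}|w^{1/2}(\Pi([-m,m])f)(x)|=\infty$$
for Lebesgue-almost every $x$.
\end{thm}

\begin{proof}
After a constant linear substitution, and after replacing $(J,q,T)$ by $(-J,-q,-T)$ if necessary, $J$ is diagonal with first entries $\iu$ and $\pm\iu$.
Let $w=\diag(1,0,\dots,0)$, so that $L^2(w)=L^2(0,2\pi)$.
Let $q_{12}=g$ and $q_{21}=\bar g$ be the only non-zero entries of $q$, where $g=\sum g_ke^{-\iu kx}$ is continuous and $\|g\|\leq1$.
With all other components of $u$ equal to zero, the equation $Ju'+qu=wf$ reads
$$\iu u_1'+gu_2=f,\qquad u_2'=\pm\iu\bar gu_1.$$
The pairs in $T_{\max}$ with a periodic representative $u$ form a symmetric extension of $T_{\min}$.
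Both deficiency indices of $T_{\min}$ equal $n$ minus the dimension of the space of solutions of $Ju'+qu=0$ with $wu=0$.
So this extension is contained in a self-adjoint $T\subset T_{\max}$.

For real $\la$ outside $\{k:g_k\neq0\}$ put
$$v_\la=\sum_k\frac{g_k}{\la-k}e^{-\iu kx}\quad\text{and}\quad p(\la)=\<g,v_\la\>=2\pi\sum_k\frac{|g_k|^2}{\la-k}.$$
If $p(\la)=0$, then $u_1=v_\la$ and $u_2=1\pm\iu\int_0^x\bar gv_\la$ are periodic, and $\iu u_1'+gu_2=\la v_\la+g(u_2-1)$.
The last term has norm at most $\|v_\la\|$.
By the spectral theorem, for $d>0$,
\begin{equation}\label{quasi}
\|v_\la-\Pi([\la-d,\la+d])v_\la\|\leq\|v_\la\|/d.
\end{equation}

We construct $g$ as a sum of blocks indexed by $\nu=1,2,\dots$, and mostly suppress this index.
Put $N=4\cdot2^{\nu^3}$ and $\eta=2^{-\nu}N^{-2}/12$.
Choose disjoint intervals $I_1,\dots,I_N$ in $(0,2\pi)$ such that those with $N/2<j\leq3N/4$ have equal lengths, adding up to $2\pi-2^{-\nu}$.
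Choose trigonometric polynomials $b_j$ of norm $1$ with $\|b_j-|I_j|^{-1/2}\one_{I_j}\|\leq\eta$.
Let $d$ bound their degrees, and choose $\ep>0$ with $\ep\sum_j\|b_j\|_\infty\leq2^{-\nu}/3$.
The $\nu$-th block is
$$\ep\sum_{j=1}^Ne_j,\qquad e_j=b_je^{-\iu(K+jL)x},$$
where first the integer $L$ and then the integer $K$ will be chosen large.
We require $L\geq\max\{20d,240/\eta\}$, $K\geq(N+1)L$, and $K_\nu\geq8K_{\nu-1}$.
Then $g$ is continuous with $\|g\|\leq1$, the $e_j$ are orthonormal, and the frequencies $k$ of the block lie in $[K,2K]$.

Let $\la=K+tL$, where $1\leq t\leq N$ and $\dist(t,\bb Z)\geq1/10$.
The frequencies $k$ of $e_j$ satisfy $|L/(\la-k)-1/(t-j)|\leq Cd/L$, and those of all other blocks satisfy $|\la-k|\geq K/2$.
Hence
\begin{equation}\label{approx}
\Big\|\frac L\ep v_\la-\sum_j\frac{e_j}{t-j}\Big\|+\Big|\frac L{\ep^2}p(\la)-\sum_j\frac1{t-j}\Big|\leq C\Big(\frac{Nd}L+\frac L{\ep^2K}\Big)\leq\eta
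\end{equation}
for a suitable choice of $L$ and $K$, which does not depend on the later blocks.

Let $l$ be an integer with $N/4\leq l<3N/4$, and let $l<t<l+1$.
Comparison with harmonic sums shows that the terms of $\sum_j1/(t-j)$ with $j\neq l,l+1$ add up to at most $1+\log3$ in modulus.
By \eqref{approx}, $p(K+tL)$ is therefore positive at $t=l+\frac1{10}$ and negative at $t=l+\frac9{10}$.
So $p$ has a zero $\la_l=K+t_lL$ in between.
Define
$$\phi_l=\frac L\ep\,\Pi([\la_l-L/20,\la_l+L/20])v_{\la_l}\quad\text{and}\quad\psi_l=\sum_j\frac{e_j}{t_l-j}.$$
We have $\|\psi_l\|\leq\pi/\sin(\pi/10)\leq11$.
By \eqref{quasi} and \eqref{approx}, $\|\phi_l\|\leq12$ and $\|\phi_l-\psi_l\|\leq2\eta$.
The spectral intervals of the $\phi_{\nu,l}$ are pairwise disjoint, so that
$$f=\sum_\nu\nu^{-2}N_\nu^{-1/2}\sum_l\phi_{\nu,l}$$
belongs to $L^2(w)$.

For $N/2<j\leq3N/4$ we have
$$\Pi([K,K+jL])f=\nu^{-2}N^{-1/2}\sum_{N/4\leq l<j}\phi_l.$$
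In $L^2(I_j)$ the last sum differs by at most $N(2\eta+10N\eta)\leq2^{-\nu}$ from a function of constant modulus
$$|I_j|^{-1/2}\sum_{N/4\leq l<j}\frac1{j-t_l}\geq\Big(\frac N{8\pi}\Big)^{1/2}\log\frac N4.$$
The difference exceeds $N^{1/2}$ on a subset of $I_j$ of measure at most $4^{-\nu}/N$.
Thus, outside a subset of $(0,2\pi)$ of measure at most $2^{1-\nu}$,
$$\max_j|(\Pi([K,K+jL])f)(x)|\geq\nu^{-2}\big((8\pi)^{-1/2}\nu^3\log2-1\big).$$
By the Borel--Cantelli lemma this holds, at almost every $x$, for all large $\nu$.
Each $\Pi([K,K+jL])f$ is the difference of two functions $\Pi([-m,m])f$, and the theorem follows.
\end{proof}

\end{document}
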